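\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\coker}{coker}

\title{Twisted Alexander polynomials at $t=1$ detect the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Silver--Williams theorem that twisted Alexander polynomials of finite permutation representations detect the unknot. It combines residual finiteness with the determinant computation that gives $\Delta(1)=\pm1$ for the classical polynomial.
\end{abstract}

\maketitle

\section{Introduction}

X-S Lin \cite{lin} attached a polynomial to a knot together with a linear representation of its group, and M Wada \cite{wada} carried the construction over to finitely presented groups. We use the homological form of these twisted Alexander polynomials, developed by P Kirk and C Livingston \cite{kl} and by J Cha \cite{cha}. For a survey, see \cite{fvsurvey}.

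A nontrivial knot can have classical Alexander polynomial $1$. Can it also be invisible to every twisted polynomial that comes from a finite representation? D Silver and S Williams \cite{sw} proved that it cannot. We give a new proof of their result, in the following form.

\begin{theorem*}
The group of any nontrivial knot in $\mathbb S^3$ has a transitive finite permutation representation $\rho$ with $\Delta_\rho(1)\neq\pm1$. In particular, $\Delta_\rho(t)$ is not a unit of $\Z[t^{\pm1}]$.
\end{theorem*}

The proof in \cite{sw} relies on M Lackenby's theorem \cite{lackenby} that some branched cyclic cover has large fundamental group, and on J Milnor's restrictions \cite{milnor} on finite groups acting freely on homology spheres. S Friedl and S Vidussi \cite{fv} gave a second proof, which also applies to links. They use the geometric decomposition of the exterior and the results of \cite{clr,kojima,luecke} to find a finite cover with first Betti number greater than $2$. A theorem of V Turaev \cite{turaev} then gives $\Delta_\rho(1)=0$.

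The key to the present proof is the choice of representation. Take an element $w$ of the commutator subgroup that survives in a finite quotient. Let $\Gamma$ be the preimage of the cyclic group that $w$ generates there, and let $\rho$ be the action on the cosets of $\Gamma$. Then $w$ has linking number zero with the knot but is nonzero in the abelianization of $\Gamma$. The usual proof that $\Delta(1)=\pm1$, applied to $\Gamma$ instead of the knot group, now shows that $\Delta_\rho(1)\ne\pm1$. No branched covers, group actions on spheres, Betti number estimates or duality are involved, and there are no cases to distinguish.

Apart from Dehn's lemma, the one deep theorem that we quote is the residual finiteness of knot groups, due to W Thurston and J Hempel \cite{thurston,hempel}. It serves only to supply one nonabelian finite quotient, of any size. Both earlier proofs start from stronger statements about finite covers, and every proof has to produce such a quotient (Remark~\ref{input}). The determinant computation is classical \cite{cf}. Shapiro's lemma appears in both earlier proofs, and a square presentation matrix, found there by a handle decomposition, appears in \cite{sw}. We have not seen the above choice of $\Gamma$ used for this purpose.

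\section{Preliminary material}

\subsection{Review of twisted Alexander polynomials}

Let $X$ be the exterior of a knot, with a finite CW structure. Its group $\pi$ acts on the left of the universal cover $\tilde X$. A prime will denote a commutator subgroup. Write $\epsilon\colon\pi\to\langle t\rangle$ for the abelianization, whose kernel is $\pi'$, and put $\Lambda=\Z[t^{\pm1}]$.

A \emph{finite permutation representation} $\rho$ is a right action of $\pi$ on a finite set. If $V$ is the free abelian group on that set, then $\pi$ acts on $\Lambda\otimes V$ by $(\lambda\otimes v)g=\lambda\epsilon(g)\otimes v\rho(g)$. Let $H_1(X;\Lambda\otimes V)$ be the first homology of the complex of $\Lambda$--modules
\[
(\Lambda\otimes V)\otimes_{\Z[\pi]}C_*(\tilde X).
\]
As in \cite{sw}, the \emph{twisted Alexander polynomial} $\Delta_\rho(t)$ is the order of this module: for any presentation with $n$ generators and at least $n$ relators, it is the greatest common divisor of the $n\times n$ minors. For a square presentation matrix it is just the determinant. It is defined up to the units $\pm t^i$. Thus $|\Delta_\rho(1)|$ is well defined, and equals $1$ when $\Delta_\rho(t)$ is a unit.

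\subsection{Subgroups of finite index}

\begin{lemma}\label{pres}
Every subgroup $\Gamma$ of finite index in $\pi$ has a presentation
\[
\Gamma=\langle\, y,a_1,\dots,a_n \mid r_1,\dots,r_n\,\rangle
\]
in which $\epsilon(y)\neq1$ and $\epsilon(a_1)=\dots=\epsilon(a_n)=1$.
\end{lemma}

\begin{proof}
A Wirtinger presentation of $\pi$ has one more generator than relators, so its $2$--complex has Euler characteristic $0$. So does the finite cover corresponding to $\Gamma$. Collapsing a maximal tree in the cover gives a presentation of $\Gamma$ with $n+1$ generators and $n$ relators, for some $n$.

Replacing a generator $g$ by $gh^{\pm1}$, where $h$ is another generator, preserves these numbers. By such moves we can run the Euclidean algorithm on the exponents of $t$ in the $\epsilon$--images of the generators, until at most one exponent is nonzero. One remains nonzero, since $\Gamma$ has finite index.
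\end{proof}

\subsection{Twisted Alexander polynomials of coset representations}

\begin{prop}\label{value}
Let $\Gamma$ be a subgroup of finite index in $\pi$, and let $\rho$ be the action of $\pi$ on the right cosets of $\Gamma$. Then $|\Delta_\rho(1)|$ is the order of the group $(\Gamma\cap\pi')/\Gamma'$ if that group is finite, and is $0$ otherwise.
\end{prop}

\begin{proof}
Let $\Gamma$ act on $\Lambda$ through $\epsilon$. The map $\lambda\otimes g\mapsto\lambda\epsilon(g)\otimes\Gamma g$ is a $\pi$--equivariant isomorphism of $\Lambda$--modules $\Lambda\otimes_{\Z[\Gamma]}\Z[\pi]\to\Lambda\otimes V$. Hence the twisted complex is $\Lambda\otimes_{\Z[\Gamma]}C_*(\tilde X)$, and $H_1(X;\Lambda\otimes V)\cong H_1(\Gamma;\Lambda)$. (This is Shapiro's lemma.)

The module $H_1(\Gamma;\Lambda)$ can be computed from the $2$--complex of any presentation of $\Gamma$. The presentation in Lemma~\ref{pres} gives the chain complex
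\[
\bigoplus_{i=1}^n\Lambda r_i\ \xrightarrow{\ \partial_2\ }\ \Lambda y\oplus\bigoplus_{j=1}^n\Lambda a_j\ \xrightarrow{\ \partial_1\ }\ \Lambda,
\]
where $\partial_1y=\epsilon(y)-1\neq0$ and $\partial_1a_j=\epsilon(a_j)-1=0$. The $1$--cycles therefore form the free module on $a_1,\dots,a_n$. In particular $\partial_2r_i=\sum_jA_{ij}(t)\,a_j$ for an $n\times n$ matrix $A(t)$. This matrix presents $H_1(\Gamma;\Lambda)$, so
\[
\Delta_\rho(t)=\det A(t).
\]

Setting $t=1$ gives the ordinary cellular chain complex of the same $2$--complex. Hence $\Gamma/\Gamma'=\Z y\oplus\coker A(1)$. The map $\epsilon$ is injective on the first summand and trivial on the second, so its kernel $(\Gamma\cap\pi')/\Gamma'$ is $\coker A(1)$. Finally, the cokernel of a square integer matrix is infinite if the determinant is $0$, and otherwise has order equal to the absolute value of the determinant.
\end{proof}

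The example and remarks that follow are not needed for the proof of the theorem.

\begin{example}
The trefoil group is generated by a meridian $x$ and an element $a\in\pi'$, subject to $a\cdot x^2ax^{-2}=xax^{-1}$. Map it onto $S_3$ by sending $x$ to a transposition and $a$ to a $3$--cycle. The preimage $\Gamma$ of the cyclic group generated by that $3$--cycle has index $2$. With $y=x^2$ and $b=xax^{-1}$,
\[
\Gamma=\langle\, y,a,b\mid a\cdot yay^{-1}=b,\ \ b\cdot yby^{-1}=yay^{-1}\,\rangle,
\qquad
A(t)=\begin{pmatrix}1+t^2&-1\\-t^2&1+t^2\end{pmatrix}.
\]
Thus $\Delta_\rho(t)=t^4+t^2+1$ and $\Delta_\rho(1)=3$.
\end{example}

\begin{remark}
Proposition~\ref{value} also recovers the conclusion of \cite{fv} for knots: $\Delta_\rho(1)=0$ for the regular representation of any nonabelian finite quotient $G$ of $\pi$. Let $Y\to X$ be the corresponding regular cover and $\Gamma=\pi_1Y$. The abelian group $\pi_1\partial X$ cannot map onto $G$, so $\partial Y$ is disconnected and $b_2(Y)\geq1$. Since $\chi(Y)=0$, we get $b_1(Y)=1+b_2(Y)\geq2$, and $(\Gamma\cap\pi')/\Gamma'$ is infinite. That boundary components contribute such factors was shown by Silver and Williams in \cite[Theorem 5.2]{swper}.
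\end{remark}

\begin{remark}\label{input}
Suppose that the knot has Alexander polynomial $1$, so that $\pi'/\pi''=0$, and that $\rho$ has abelian image. By Shapiro's lemma, $H_1(X;\Lambda\otimes V)$ is isomorphic as a group to $H_1(\pi';V)=(\pi'/\pi'')\otimes V=0$, so $\Delta_\rho(t)$ is a unit. Hence any proof of the theorem must produce a nonabelian finite quotient for such a knot.
\end{remark}

\section{Proof of the Theorem}

We quote two standard facts.
\begin{enumerate}
\item A knot whose group is infinite cyclic is trivial. This is a consequence of Dehn's lemma \cite{papa}.
\item Knot groups are residually finite: each nontrivial element has nontrivial image under some homomorphism to a finite group \cite{hempel,thurston}.
\end{enumerate}

Let $\pi$ be the group of a nontrivial knot. By (1) there is an element $w\neq1$ in $\pi'$, and by (2) there is a homomorphism $f$ from $\pi$ to a finite group with $f(w)\neq1$. Let $C$ be the cyclic group generated by $f(w)$. The subgroup $\Gamma=f^{-1}(C)$ has finite index in $\pi$. Let $\rho$ be the action of $\pi$ on its right cosets.

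Since $C$ is abelian, $f$ is trivial on $\Gamma'$. Since $w\in\Gamma\cap\pi'$, the induced map $(\Gamma\cap\pi')/\Gamma'\to C$ is onto. By Proposition~\ref{value}, the integer $\Delta_\rho(1)$ is divisible by $|C|>1$. Therefore $\Delta_\rho(1)\neq\pm1$, and $\Delta_\rho(t)$ is not a unit. \qed

\end{document}
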